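\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.15in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\sF}{\mathcal F}
\newcommand{\sE}{\mathcal E}
\newcommand{\sN}{\mathcal N}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\osc}{osc}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}[theorem]{Assumption}

\begin{document}
\begin{center}
{\large\bf Strict SDE Comparison for Moving Cusps:\\ Sharp Thresholds and Counterexamples}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give an integral test for strict comparison for
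\[
\dd X_t=\sigma(t,X_t)\dd B_t ,
\]
where $\sigma$ is positive and continuous. The test involves only the spatial modulus of continuity $\omega$ of $\sigma$, measured in $L^q_tL^p_x$. For $p\ge2$, $q>2$ and $\omega(h)=h(\log\frac1h)^{1/2}(\log\log\frac1h)^\gamma$, strict comparison holds throughout the corresponding class if and only if
\[
2\gamma\le 1-\frac1q-\frac1{\min(p,q)}.
\]
The result contains the cusp criterion of Larsen (2026), and it allows a dense set of square-root cusps moving along arbitrary paths. We also show that $\partial_x\sigma\in L^q_tL^p_x$ guarantees strict comparison exactly when $p\ge2$ and $q>2$, or $(p,q)=(\infty,2)$. For time-homogeneous coefficients, the sharp test is the Yamada--Ogura integral applied to the $L^2$ modulus. That test is no longer sufficient when $\sigma$ depends on time.
\end{abstract}

\section{Introduction}

On an open interval $I$, consider the equation
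\begin{equation}\label{sde}
\dd X_t=\sigma(t,X_t)\dd B_t
\end{equation}
with $\sigma>0$. We say that \emph{strict comparison} holds if any two solutions $X$ and $Y$, with the same Brownian motion and deterministic initial values $X_0<Y_0$, almost surely satisfy $X_t<Y_t$ for as long as both remain in $I$.

We first review the time-homogeneous case. Yamada and Ogura (1981) proved strict comparison when
\begin{equation}\label{YO}
|\sigma(x)-\sigma(y)|\le\omega(|x-y|),\qquad \int_{0+}\frac{h\dd h}{\omega(h)^2}=\infty .
\end{equation}
Yamada (1986) allowed an additional factor in $W^{1,2}$; see also Ouknine and Rutkowski (1990). The closest work to ours is Larsen (2026). His Theorem~2.6 treats coefficients that are locally Lipschitz away from one point and satisfy a two-point inequality near it, and his Corollary~2.8 allows a locally finite set of such points. This covers $1+\sqrt{|x|}$, which the earlier criteria miss. His Theorems~3.1 and~4.1 give counterexamples in $W^{1,p}$ for $p<2$ and in $C^\beta$ for $\beta<1$.

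For time-dependent coefficients, Yamada (1986) confines the time dependence to the factor satisfying \eqref{YO}. The flow theorems of Zhang (2011) and Xia, Xie, Zhang and Zhao (2020) assume, in dimension one, that $\partial_x\sigma\in L^q_tL^p_x$ with $\frac1p+\frac2q<1$. Larsen's examples show that $p\ge2$ is also needed. Luo and Zhao (2026) construct flows under scaling-critical assumptions.

We determine how much regularity is needed in these mixed norms. Write $\delta_h\sigma(t,x):=\sigma(t,x+h)-\sigma(t,x)$, and suppose that locally $\|\delta_h\sigma\|_{L^q_tL^p_x}\le C\omega(h)$. For $p,q\in[2,\infty]$, put
\begin{equation}\label{kr}
\kappa(h):=\frac{h^2\log(1/h)}{\omega(h)^2},\qquad \frac1r:=1-\frac1q-\frac1{p\wedge q}.
\end{equation}
Our test is
\begin{equation}\label{test}
\int_{0+}\kappa(h)^r\,\frac{\dd h}{h\log(1/h)}=\infty. \tag{$\mathrm T_r$}
\end{equation}
For $r=\infty$, it means $\limsup_{h\downarrow0}\kappa(h)=\infty$. Note that $(\mathrm T_1)$ is the integral condition in \eqref{YO}. We prove the following.

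\begin{enumerate}
\item In Section~\ref{sec:pos}, we show that \eqref{test} implies strict comparison for $p\ge2$ and $q>2$. We use a growth restriction on $\omega$, which follows from \eqref{test} when $\omega$ is regularly varying. We do not need $\frac1p+\frac2q\le1$. For time-homogeneous coefficients, $(\mathrm T_1)$ with $p=2$ suffices, without the growth restriction. Larsen's hypotheses imply the special case $p=2$, $q=\infty$, $\kappa\equiv1$.

\item In Section~\ref{sec:mod}, we show that the exponent $r$ is optimal. The test is necessary, for every modulus, when $p\ge q$ and in the time-homogeneous case. When $p<q$, our counterexamples require $\kappa$ to be monotone and lose a power of $\log(1/\kappa)$. We do not know whether this loss can be removed.

\item In Section~\ref{sec:q2}, we construct a counterexample with $\partial_x\sigma\in L^2_tL^p_x$ for every $p<\infty$. This completes the classification for all $p,q\in[1,\infty]$ and all moduli $h(\log\frac1h)^\beta(\log\log\frac1h)^\gamma$, endpoints included; see Corollary~\ref{cor}.
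\end{enumerate}

Several ideas are borrowed. Estimating the logarithm of the distance through maximal functions is due to Crippa and De Lellis (2008); see Champagnat and Jabin (2018) for SDEs. Combined with the density estimates of Stroock and Varadhan (1979), that method already handles $\omega(h)=h$ with $p,q>2$. Step~3 of our main proof localizes the classical Gaussian bound for Dini coefficients. The concentration effect in Section~\ref{sec:q2} is the one behind the singular transition laws of Fabes and Kenig (1981). Finally, Li and Luo (2015) and De Philippis and Franchi (2026) study Osgood conditions in $L^p$ for ODEs and transport equations. They require a single $L^p$ function that controls the increments at all scales, whereas we bound each scale separately.

\section{Main positive result}\label{sec:pos}

\subsection{Setup and motivating examples}

Solutions are defined on a filtered probability space satisfying the usual conditions. Pathwise uniqueness is not assumed in this section. The letter $C$ denotes constants that may change from line to line.

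\begin{assumption}\label{ass}
The function $\sigma:[0,\infty)\times I\to(0,\infty)$ is Borel. For all $T<\infty$ and compact $J\subset I$, both $\sigma$ and $1/\sigma$ are bounded on $[0,T]\times J$, and the functions $\sigma(t,\cdot)$, $t\le T$, are equicontinuous on $J$.\hfill$\diamondsuit$
\end{assumption}

Every positive, jointly continuous coefficient satisfies this assumption. A \emph{modulus} is a positive nondecreasing function $\omega$, defined for small $h>0$, such that $\omega(h)/h$ is nonincreasing. For $p,q\in[1,\infty]$, let $\sN^\omega_{p,q}$ be the class of coefficients that satisfy Assumption~\ref{ass} and, for all $T<\infty$ and compact $J\subset I$,
\begin{equation}\label{class}
\|\delta_h\sigma\|_{L^q([0,T];L^p(J))}=O(\omega(h)),\qquad h\downarrow0 .
\end{equation}

We use a discrete form of the test. For large $n$, set
\begin{equation}\label{cn}
\lambda_n:=2^{-2^n},\qquad w_n:=\frac{\omega(\lambda_n)}{\lambda_n},\qquad c_n:=\frac{2^n}{w_n^2}=\frac{\kappa(\lambda_n)}{\log 2}.
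\end{equation}
On $[\lambda_{n+1},\lambda_n]$ we have $\frac12c_{n+1}\le\kappa/\log2\le2c_n$. This interval has mass $\log 2$ for the measure in \eqref{test}. Hence
\begin{equation}\label{discrete}
\text{\eqref{test} holds}\quad\Longleftrightarrow\quad (c_n)\notin\ell^r .
\end{equation}

\begin{example}\label{ex:cusps}
Let $\gamma\ge0$. Let $\varphi\ge0$ be continuous, compactly supported, smooth away from zero, and equal to $|x|^{1/2}(\log\log\frac1{|x|})^\gamma$ near zero. Considering $|x|\le2h$ and $|x|>2h$ separately gives
\begin{equation}\label{cuspbound}
|\delta_h\varphi(x)|\le \frac{Ch(\log\log\frac1h)^\gamma}{\sqrt{|x|+h}},\qquad
\|\delta_h\varphi\|_{L^2}\le Ch\Big(\log\frac1h\Big)^{1/2}\Big(\log\log\frac1h\Big)^\gamma .
\end{equation}
Take summable weights $a_k\ge0$ and arbitrary Borel paths $z_k$, and define
\[
\sigma(t,x):=1+\sum_{k\ge1}a_k\,\varphi\big(x-z_k(t)\big).
\]
Then $\sigma\in\sN^\omega_{2,\infty}$ with $\kappa(h)=(\log\log\frac1h)^{-2\gamma}$. Theorem~\ref{thm:main} gives strict comparison for $\gamma\le\frac14$, and for $\gamma\le\frac12$ if the paths are constant. The cusps may be dense and may cross one another.\hfill$\diamondsuit$
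\end{example}

\begin{example}
Appendix~\ref{app} shows that every coefficient in Theorem~2.6 or Corollary~2.8 of Larsen (2026) belongs to $\sN^\omega_{2,\infty}$ with $\kappa\equiv1$. Both (i) and (iii) below therefore contain those results. Part (iii) also contains the time-homogeneous products in Yamada (1986), because multiplication by a $W^{1,2}$ function changes a local $L^2$ modulus $\omega(h)$ to at most $C(\omega(h)+h)$.\hfill$\diamondsuit$
\end{example}

\subsection{Main result}

\begin{theorem}\label{thm:main}
Let $p,q\in[2,\infty]$, let $r$ be as in \eqref{kr}, and let $\sigma\in\sN^\omega_{p,q}$. Strict comparison holds in each of the following cases.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item $p<\infty$, $q>2$, \eqref{test} holds, and $\omega(h)=O(h^{1-\varepsilon})$ for every $\varepsilon>0$.
\item $p=\infty$ and \eqref{test} holds.
\item $\sigma$ does not depend on $t$ and $(\mathrm T_1)$ holds.
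\end{enumerate}
\end{theorem}

If $\omega$ is regularly varying at zero, then \eqref{test} forces its index to be one, so the last condition in (i) is automatic.

\begin{proof}
Fix $T<\infty$ and a compact interval $J\subset I$ whose interior contains $X_0<Y_0$. Let $\zeta$ be the minimum of $T$ and the first time $X$ or $Y$ reaches $\partial J$. Stop both processes at $\zeta$, and set
\[
D:=Y-X,\qquad \tau:=\inf\{t\ge0:D_t=0\}.
\]
It suffices to prove $\P(\tau<\zeta)=0$. We assume the contrary and contradict \eqref{discrete}.

Replace $\sigma$ by $1+\psi(\sigma-1)$, where $\psi\in C_c^\infty(I)$, $0\le\psi\le1$ and $\psi=1$ on $J$. The bounds and the equicontinuity in Assumption~\ref{ass} now hold uniformly on $[0,T]\times\R$. Write $\|\cdot\|_{p,q}$ for the norm of $L^q([0,T];L^p(\R))$. Since $h\le C\omega(h)$, we have $\|\delta_h\sigma\|_{p,q}\le C\omega(h)$ for small $h$, and the same holds with smaller exponents. We may therefore assume $p\le q$ in (i), which does not change $r$, and $p=2$ in (iii). Throughout, $Z$ stands for either $X$ or $Y$.

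\medskip\noindent{\bf Step 1/5:} This step shows what a collision requires of the individual paths. Let $\mathcal M$ be the uncentered Hardy--Littlewood maximal operator in $x$, and define
\[
\bar\sigma_h(t,x):=\frac1h\int_0^h\sigma(t,x+u)\dd u,\qquad
g_h:=\frac{\mathcal M(\delta_h\sigma)+|\sigma-\bar\sigma_h|}{h}.
\]
Because $\partial_x\bar\sigma_h=\delta_h\sigma/h$, we have
\begin{equation}\label{pointwise}
|\sigma(t,x)-\sigma(t,y)|\le|x-y|\big(g_h(t,x)+g_h(t,y)\big),\qquad |x-y|\ge h .
\end{equation}
The maximal inequality and Minkowski's inequality give $\|g_h\|_{p,q}\le C\omega(h)/h$. Thus
\begin{equation}\label{fn}
f_n:=4g_{\lambda_n}^2/w_n^2\quad\text{satisfies}\quad\|f_n\|_{p/2,\,q/2}\le C .
\end{equation}

For $t<\tau\wedge\zeta$, It\^o's formula and a time change give a Brownian motion $W$ such that
\begin{equation}\label{logD}
\log D_t=\log D_0+W_{A_t}-\tfrac12A_t,\qquad
A_t:=\int_0^t\Big(\frac{\sigma(s,Y_s)-\sigma(s,X_s)}{D_s}\Big)^2\dd s .
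\end{equation}
Define the stopping times $S_n:=\inf\{t<\tau\wedge\zeta:A_t\ge2^n\}\wedge\zeta$. On $\{\tau<\zeta\}$, \eqref{logD} forces $A_{\tau-}=\infty$, so $S_n<\tau$ and $A_{S_n}=2^n$. Since $W_a=o(a)$ and $\frac12<\log2$, on this event we also have $D\ge\lambda_n$ on $[0,S_n]$ for all large $n$. Apply \eqref{pointwise} to the integral $A_{S_n}-A_{S_{n-1}}=2^{n-1}$. We obtain a deterministic $n_0$ and an event $\sE\subseteq\{\tau<\zeta\}$ with $\P(\sE)>0$ such that
\begin{equation}\label{stage}
c_n\le\int_{S_{n-1}}^{S_n}\big(f_n(t,X_t)+f_n(t,Y_t)\big)\dd t\qquad\text{on $\sE$, for all }n\ge n_0 .
\end{equation}

In case (ii), $\sup_xf_n(\cdot,x)$ is bounded in $L^{q/2}([0,T])$. H\"older's inequality turns \eqref{stage} into $c_n\le C(S_n-S_{n-1})^{1/r}$. Hence $(c_n)\in\ell^r$, which proves (ii).

\medskip\noindent{\bf Step 2/5:} This step proves (iii). Here $f_n=f_n(x)$ and $\|f_n\|_{L^1}\le C$. For stopping times $S,S'$, put
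\[
V^Z(S,S'):=\iint|z-z'|\,\P(Z_S\in\mathrm dz)\,\P(Z_{S'}\in\mathrm dz')\le|J| .
\]
Since $Z$ is a bounded martingale, $V^Z$ is nondecreasing in each argument. The numbers $v_n^Z:=V^Z(S_n,S_n)-V^Z(S_{n-1},S_{n-1})$ are therefore nonnegative and summable.

Fix $n\ge n_0$, and define
\[
K^Z_t:=\int_{S_{n-1}}^tf_n(Z_s)\dd\langle Z\rangle_s,\qquad
R_s:=\inf\{t\ge S_{n-1}:K^Z_t\ge s\}\wedge S_n .
\]
Let $G(z):=\E|Z_{R_{c_n}}-z|-\E|Z_{S_{n-1}}-z|$. By Tanaka's formula, $G(z)$ is the expected local time at $z$ accumulated during $[S_{n-1},R_{c_n}]$. The occupation formula gives $\int f_nG\dd z=\E[c_n\wedge K^Z_{S_n}]$ and
\[
\int f_nG^2\dd z=\E\int_{S_{n-1}}^{R_{c_n}}G(Z_t)\dd K^Z_t\le\int_0^{c_n}\E\,G(Z_{R_s})\dd s\le c_nv_n^Z .
\]
The last inequality holds because $\E\,G(Z_{R_s})=V^Z(R_{c_n},R_s)-V^Z(S_{n-1},R_s)\le v_n^Z$. By Cauchy--Schwarz,
\[
\big(\E[c_n\wedge K^Z_{S_n}]\big)^2\le Cc_nv_n^Z .
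\]
On $\sE$, \eqref{stage} and the lower bound on $\sigma$ give $K^X_{S_n}+K^Y_{S_n}\ge c_n/C$. Therefore $c_n\P(\sE)^2\le C(v_n^X+v_n^Y)$. Hence $(c_n)\in\ell^1$, which proves (iii).

\medskip\noindent{\bf Step 3/5:} The remaining steps prove (i). The law of $Z_t$ need not have a bounded density, and this step identifies sets on which it does. Let $a:=\sigma^2$, and let $\varepsilon\in(0,\frac14)$ be a constant to be fixed in Step~4. For $j\ge0$, define
\[
\eta(s,y,u):=\sup_{|z-y|\le u^{1/2-\varepsilon}}|a(s,z)-a(s,y)|,\qquad
b_j(t,y):=2^j\int_{(t-2^{-j})^+}^t\eta(s,y,2^{-j})\dd s .
\]
The functions $b_j$ are bounded and continuous, and $\sup b_j\to0$ by equicontinuity. Let $\Gamma_v$ be the centered Gaussian density with variance $v$. We claim that, for $t\le T$, $y\in\R$, $N\ge0$ and every stopping time $S$,
\begin{equation}\label{barrier}
\E\big[\Gamma_{2^{-N}}(Z_t-y)\one_{\{t<\zeta\}}\,\big|\,\sF_S\big]
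\le\frac C{\sqrt{t-S}}\exp\Big(C\sum_{j=0}^Nb_j(t,y)\Big)\quad\text{on }\{S<t\}.
\end{equation}

For $0\le s\le t$, put $u(s):=t-s+2^{-N}$, $e(s):=\eta(s,y,u(s))$, and
\[
v(s):=2^{-N}+\int_s^t\big(a(s',y)+e(s')\big)\dd s',\qquad \Psi(s,z):=\Gamma_{v(s)}(z-y).
\]
Then $u/C\le v\le Cu$, and for almost every $s$,
\begin{equation}\label{gen}
\Psi_s+\tfrac12a\Psi_{zz}=\tfrac12\big(a(s,z)-a(s,y)-e(s)\big)\Psi_{zz}.
\end{equation}
If $|z-y|\le u^{1/2-\varepsilon}$, the factor multiplying $\Psi_{zz}$ on the right lies in $[-e,0]$. Since $\Psi_{zz}\ge-\Psi/v$, the expression \eqref{gen} is then at most $e\Psi/v$. If $|z-y|>u^{1/2-\varepsilon}$, then
\[
|\Psi_{zz}|\le Cu^{-3/2}\exp(-u^{-2\varepsilon}/C)\le C .
\]
By It\^o's formula, $\Psi(s,Z_s)\exp(-\int_0^se/v)-Cs$, stopped at $\zeta$, is a supermartingale on $[0,t]$. Moreover, $\Psi(S,\cdot)+CT\le C(t-S)^{-1/2}$. Splitting the integral according to $2^{-j-1}<u(s)\le2^{-j}$ gives
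\[
\int_0^t\frac{e(s)}{v(s)}\dd s\le C+C\sum_{j=0}^Nb_j(t,y).
\]
This proves \eqref{barrier}.

We need two consequences. First, take $S=0$ and $2^{-N}$ comparable to $\rho^2$. Because $\sup b_j\to0$,
\begin{equation}\label{smallball}
\P(|Z_t-y|\le\rho,\ t<\zeta)\le Ct^{-1/2}\rho^{1-\varepsilon},\qquad0<\rho\le1 .
\end{equation}
Second, let $U_M:=\{(t,y):\sum_{j\ge0}b_j(t,y)\le M\}$. For Borel $f\ge0$ vanishing outside $U_M$,
\begin{equation}\label{density}
\E\big[f(t,Z_t)\one_{\{t<\zeta\}}\,\big|\,\sF_S\big]\le\frac{C_M}{\sqrt{t-S}}\,\|f(t,\cdot)\|_{L^1}\quad\text{on }\{S<t\}.
\end{equation}
To see this, let $\nu$ be a regular conditional law of $Z_t$ restricted to $\{t<\zeta\}$. By continuity in $y$, \eqref{barrier} holds almost surely for all $y$ and $N$ at once. Hence $\nu([y-\rho,y+\rho])\le C_M\rho/\sqrt{t-S}$ whenever $(t,y)\in U_M$ and $\rho\le1$. The covering lemma for intervals gives \eqref{density}.

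\medskip\noindent{\bf Step 4/5:} This step uses $q>2$ to prove that, for every $t_0>0$,
\begin{equation}\label{avoid}
\sup_{t_0\le t<\zeta}\ \sum_{j\ge0}b_j(t,Z_t)<\infty\qquad\text{almost surely.}
\end{equation}
Set $\mu:=\frac12(q\wedge4)>1$. For large $j$, let $u:=2^{-j}$ and $\rho:=u^{1/2-\varepsilon}$. For integers $i\ge0$ and $k$, define
\[
I_i:=[iu,(i+2)u]\cap[0,T],\quad J_k:=[(k-3)\rho,(k+3)\rho],\quad
\Omega(s):=\sum_k\big(\osc_{J_k}a(s,\cdot)\big)^2 .
\]
At each fixed time, Cauchy--Schwarz gives
\[
\osc_{J_k}\bar\sigma_\rho\le C\rho^{-1/2}\|\delta_\rho\sigma\|_{L^2(J_k)},\qquad
|\bar\sigma_{2h}(x)-\bar\sigma_h(x)|\le h^{-1/2}\|\delta_h\sigma\|_{L^2(x,x+h)} .
\]
We write $\sigma-\bar\sigma_\rho$ as a telescoping sum over $h=2^{-l}\rho$. The intervals $J_k+[0,\rho]$ have bounded overlap and $\osc a\le C\osc\sigma$, so
\[
\Omega(s)^{1/2}\le C\sum_{l\ge0}(2^{-l}\rho)^{-1/2}\|\delta_{2^{-l}\rho}\sigma(s,\cdot)\|_{L^2(\R)} .
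\]
Since $\|\delta_h\sigma\|_{2,2\mu}\le Ch^{1-\varepsilon}$, it follows that
\begin{equation}\label{Omega}
\int_0^T\Omega(s)^\mu\dd s\le C\rho^{(1-2\varepsilon)\mu}.
\end{equation}

Call $(i,k)$ \emph{bad} if $u^{-1}\int_{I_i}\osc_{J_k}a(s,\cdot)\dd s>u^\varepsilon$, and let $N_i$ be the number of $k$ for which $(i,k)$ is bad. Cauchy--Schwarz gives $N_iu^{2\varepsilon}\le2u^{-1}\int_{I_i}\Omega$. Because $N_i$ is an integer, $N_i\le N_i^\mu$. Jensen's inequality and \eqref{Omega} then yield
\[
\sum_iN_i\le Cu^{-1-2\varepsilon\mu}\rho^{(1-2\varepsilon)\mu}.
\]
Let $\mathcal B_j$ be the event that some bad pair satisfies $t_0/2\le iu<\zeta$ and $|Z_{iu}-k\rho|\le\rho$. By \eqref{smallball},
\[
\P(\mathcal B_j)\le Ct_0^{-1/2}\,u^{-1-2\varepsilon\mu}\rho^{(1-2\varepsilon)\mu+1-\varepsilon}.
\]
As $\varepsilon\downarrow0$, the total exponent of $u$ tends to $(\mu-1)/2>0$. Fix $\varepsilon$ so that this exponent is positive. Then almost surely only finitely many $\mathcal B_j$ occur.

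Given $t\in[t_0,\zeta)$, take $i:=\lfloor t/u\rfloor-1$, so that $[t-u,t]\subseteq I_i$, and take $k$ with $|Z_{iu}-k\rho|\le\rho$. The paths of $Z$ are H\"older continuous of order $\frac12-\frac\varepsilon2$. Hence, for all large $j$, uniformly in $t$, the pair $(i,k)$ is not bad and $[Z_t-\rho,Z_t+\rho]\subseteq J_k$. This gives $b_j(t,Z_t)\le2^{-\varepsilon j}$, and \eqref{avoid} follows.

\medskip\noindent{\bf Step 5/5:} By \eqref{avoid}, we can choose $t_0>0$ and $M$, and shrink $\sE$ while keeping $\P(\sE)>0$, so that \eqref{stage} holds with $f_n$ replaced by $f_n\one_U$. Here $U:=U_M\cap\{t\ge t_0\}$.

Let $f\ge0$ vanish outside $U$ and satisfy $\|f\|_{p/2,q/2}\le1$. We claim that, for stopping times $S\le\zeta$ and $0<u\le1$,
\begin{equation}\label{krylov}
\E\int_S^{(S+u)\wedge\zeta}f(t,Z_t)\dd t\le Cu^{1-1/p-1/q}=Cu^{1/r}.
\end{equation}
Put $k(t):=\|f(t,\cdot)\|_{L^{p/2}}$ and $H:=\{t:k(t)>u^{-1/q}\}$. Apply \eqref{density} to $f^{p/2}$ and use Jensen's inequality. The times outside $H$ then contribute at most
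\[
C\,\E\int_S^{S+u}(t-S)^{-1/p}u^{-1/q}\dd t\le Cu^{1-1/p-1/q}.
\]
If $q=\infty$, then $H$ is a null set. Otherwise, we use H\"older's inequality, followed by \eqref{density} with initial time $0$ and $t\ge t_0$. The times in $H$ contribute at most
\[
u^{1-2/p}\Big(\E\int_{H\cap[0,\zeta)}f(t,Z_t)^{p/2}\dd t\Big)^{2/p}
\le Cu^{1-2/p}\Big(\int_Hk^{p/2}\dd t\Big)^{2/p}\le Cu^{1-2/p}\,u^{1/p-1/q}.
\]
The last inequality uses $k^{p/2}\le u^{(q-p)/(2q)}k^{q/2}$ on $H$. This proves \eqref{krylov}.

Set $u_n:=(\theta\min\{c_n,1\})^r$ with $\theta\in(0,1)$. By \eqref{fn}, \eqref{stage}, \eqref{krylov} and Markov's inequality,
\[
\P\big(\sE\cap\{S_n-S_{n-1}\le u_n\}\big)\le Cu_n^{1/r}/c_n\le C\theta .
\]
Choose $\theta$ with $C\theta\le\frac12\P(\sE)$. Then
\[
T\ge\sum_{n\ge n_0}\E[S_n-S_{n-1}]\ge\tfrac12\P(\sE)\sum_{n\ge n_0}u_n .
\]
Hence $(c_n)\in\ell^r$, which proves (i).
\end{proof}

\section{Insufficiency of larger moduli}\label{sec:mod}

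From now on $I=\R$. We call $\sigma$ \emph{admissible} if it is jointly continuous, takes values in $[\frac12,2]$, and \eqref{sde} has a pathwise unique global strong solution from every initial point. A \emph{counterexample} is an admissible coefficient for which strict comparison fails.

Our time-dependent examples equal $1$ for $t\ge1$, and are Lipschitz in $x$ uniformly on $[0,t]$ for each $t<1$. Strong existence and pathwise uniqueness are then immediate, because a solution on $[0,1)$ is an $L^2$-bounded martingale and has a limit at time $1$.

\subsection{A collision criterion}

\begin{lemma}\label{lem}
Let $\sigma$ be admissible, let $X$ be the solution started at $0$, and let $\theta>0$. For large $n$, let $\ell_n,u_n,m_n,P_n$ be positive numbers, let $\alpha_n\le1$ be a stopping time, and let $F_n$ be a $P_n$-periodic Borel set occupying a fraction $\theta_n\ge\theta$ of each period. Assume that
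\begin{equation}\label{params}
\sum_n\ell_n<\infty,\qquad\sum_n\frac{P_n}{\sqrt{u_n}}<\infty,\qquad\theta m_n^2u_n\ge1000\log\frac1{\ell_{n+1}} .
\end{equation}
Suppose that, with positive probability, for all large $n$ we have $\alpha_n+u_n\le\alpha_{n+1}$ and
\begin{equation}\label{slope}
|\delta_h\sigma(t,X_t)|\ge\tfrac12m_nh\quad\text{whenever }t\in[\alpha_n,\alpha_n+u_n],\ X_t\in F_n,\ \ell_{n+1}^3\le h\le\ell_n^2 .
\end{equation}
Then $\sigma$ is a counterexample.
\end{lemma}

\begin{proof}
Let $H_n$ be the periodic $C^1$ function with $H_n(0)=0$ and weak second derivative $2(\one_{F_n}-\theta_n)$. Then $|H_n'|\le2P_n$ and $|H_n|\le2P_n^2$. The generalized It\^o formula gives
\[
\E\Big|\frac1{u_n}\int_{\alpha_n}^{\alpha_n+u_n}\big(\one_{F_n}(X_t)-\theta_n\big)\sigma(t,X_t)^2\dd t\Big|
\le C\Big(\frac{P_n^2}{u_n}+\frac{P_n}{\sqrt{u_n}}\Big).
\]
The right side is summable, and $\frac14\le\sigma^2\le4$. Thus, almost surely, for all large $n$,
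\begin{equation}\label{occ}
\int_{\alpha_n}^{\alpha_n+u_n}\one_{F_n}(X_t)\dd t\ge\frac{\theta u_n}{20}.
\end{equation}
Let $\sE_N$ be the event that $\alpha_n+u_n\le\alpha_{n+1}$, \eqref{slope} and \eqref{occ} hold for all $n\ge N$. Its probability increases to a positive limit as $N\to\infty$.

Start $Y$ at $\ell_N^3$, let $D:=Y-X$, and define $A$ as in \eqref{logD}. Before the meeting time, $D$ and $D^{1/2}e^{A/8}$ are positive local martingales. By the maximal inequality, outside an event of probability at most $\ell_N^{3/2}+\sum_{n\ge N}\ell_n$, the following hold until that time:
\begin{enumerate}[label=(\alph*)]
\item $D_t\le e^{-A_t/4}$;
\item for every $n\ge N$, once $D\le\ell_n^3$ has occurred, $D$ stays at most $\ell_n^2$.
\end{enumerate}
For $N$ large, $\sE_N$, (a) and (b) hold together with positive probability. Take such a path, and suppose that $D>0$ on $[0,1]$.

We show by induction that $\min_{[0,\alpha_n]}D\le\ell_n^3$ for all $n\ge N$. This holds for $n=N$. If it holds for $n$ but not for $n+1$, then (b) gives $\ell_{n+1}^3<D\le\ell_n^2$ on $[\alpha_n,\alpha_n+u_n]$. By \eqref{params}--\eqref{occ},
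\[
A_{\alpha_n+u_n}\ge\frac{\theta m_n^2u_n}{80}\ge12\log\frac1{\ell_{n+1}},
\]
which contradicts (a). The induction gives $\min_{[0,1]}D=0$. Hence the two solutions meet by time $1$.
\end{proof}

We will twice verify \eqref{slope} by showing that
\begin{equation}\label{cosine}
\sigma(t,z)=1+m_n\ell_n\cos(z/\ell_n),\qquad t\in[\alpha_n,\alpha_n+u_n],\quad z\in[X_t,X_t+\ell_n].
\end{equation}
For large $n$, the mean value theorem then gives \eqref{slope} with $F_n=\{x:\sin^2(x/\ell_n)\ge\frac12\}$, $P_n=\pi\ell_n$ and $\theta=\frac12$.

\subsection{Two constructions}

\begin{theorem}\label{thm:mod}
Let $\omega$ be a modulus, let $p,q\in[2,\infty]$, and put $b:=(\frac1p-\frac1q)^+$. The class $\sN^\omega_{p,q}$ contains a counterexample in each of the following cases.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item $p\ge q$ and \eqref{test} fails.
\item $p<q$, $\kappa(h)$ decreases to $0$ as $h\downarrow0$, and
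\[
\int_{0+}\Big(\kappa(h)\log^b\frac1{\kappa(h)}\Big)^r\frac{\dd h}{h\log(1/h)}<\infty .
\]
\item $(\mathrm T_1)$ fails. In this case the counterexample can be chosen time-homogeneous.
\end{enumerate}
\end{theorem}

\begin{proof}
In case (iii), it suffices to treat $p=q=\infty$, so that $r=1$ and $b=0$. In all cases we apply Lemma~\ref{lem} with $\ell_n:=\lambda_n$.

\medskip\noindent{\bf Step 1/3:} We first regularize the sequence $(c_n)$. It is bounded, and it tends to zero if $r<\infty$. For a large $n_0$ and $n\ge n_0$, set
\[
\tilde c_n:=\sup_{k\ge n_0}(2/3)^{|n-k|}c_k,\qquad N_n:=(2^n/\tilde c_n)^{1/2}.
\]
Then
\begin{equation}\label{Nn}
N_n\le w_n,\qquad\sqrt{4/3}\le N_{n+1}/N_n\le\sqrt3 .
\end{equation}
If $r=\infty$, let $u_n:=2^{-n}$. Otherwise, let $u_n:=\Theta(\tilde c_n)$, where $\Theta(c):=(c\log^b\frac1c)^r$. Near zero, $\Theta$ is increasing and $\Theta(\frac23c)\le\frac34\Theta(c)$. Hence $u_n\le\sum_k(3/4)^{|n-k|}\Theta(c_k)$, and the hypotheses give $\sum u_n<\infty$. In case (ii), $\tilde c_{n+1}=\max\{c_{n+1},\frac23\tilde c_n\}\le\tilde c_n$, so $(u_n)$ is nonincreasing.

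With the value of $\theta$ specified in each construction below, define
\[
m_n^2:=\frac{2000\cdot2^n}{\theta u_n}.
\]
This gives the last condition in \eqref{params}. The sequences $1/u_n$ and $m_n$ grow at most geometrically, while $\lambda_n$ decays doubly exponentially. After discarding finitely many indices, we have $\sum u_n\le1$ and $\sum m_n\lambda_n\le\frac12$.

Both constructions take the form $\sigma=1+\sum_n\sigma_n$, with continuous terms satisfying
\begin{equation}\label{pieces}
|\sigma_n|\le m_n\lambda_n,\qquad\|\delta_h\sigma_n\|_{p,q}\le C\min\{h,\lambda_n\}N_n .
\end{equation}
For $\lambda_{n+1}<h\le\lambda_n$, \eqref{Nn} and \eqref{pieces} give
\begin{equation}\label{member}
\|\delta_h\sigma\|_{p,q}\le C(hN_n+\lambda_{n+1}N_{n+1})\le ChN_n\le C\omega(h).
\end{equation}
Thus \eqref{pieces} ensures that $\sigma$ is continuous, takes values in $[\frac12,2]$, and lies in $\sN^\omega_{p,q}$.

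\medskip\noindent{\bf Step 2/3:} For (i) and (ii), we place the $n$th oscillation on a strip that sweeps across the path. Take $\theta=\frac12$ and $d_n:=10\sqrt{u_n\log(1/u_n)}$. Set $s_n:=0$ in case (i), and $s_n:=u_n/d_n$ in case (ii). In both cases, $s_n$ is nonincreasing and tends to zero. Define
\[
T_n(x):=1-10\sum_{k\ge n}u_k-s_n(x+2).
\]
For $|x|\le2$, we have $T_{n+1}(x)-T_n(x)\ge10u_n$. Fix a smooth function $\psi:\R\to[0,1]$ that equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. Put
\[
\sigma_n(t,x):=m_n\lambda_n\,\psi(x)\,\psi\Big(\frac{t-T_n(x)-5u_n}{2u_n}\Big)\cos\frac x{\lambda_n}.
\]
This function vanishes outside the strip
\[
R_n:=\{(t,x):|x|\le2,\ u_n\le t-T_n(x)\le9u_n\}.
\]
The strips are disjoint, lie in $\{t<1\}$, and accumulate only at $t=1$. Hence $\sigma$ is admissible.

We have $|\sigma_n|\le m_n\lambda_n\one_{R_n}$ and $|\partial_x\sigma_n|\le Cm_n\one_{R_n}$. In case (i), $\|\one_{R_n}\|_{p,q}^2\le Cu_n^{2/q}$. In case (ii), $R_n$ occupies a time interval of length at most $Cs_n$, and its spatial sections have length at most $8d_n$, so $\|\one_{R_n}\|_{p,q}^2\le Cs_n^{2/q}d_n^{2/p}$. In either case,
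\[
m_n^2\|\one_{R_n}\|_{p,q}^2\le C2^nu_n^{-1/r}\log^b(1/u_n)\le CN_n^2 .
\]
This proves \eqref{pieces}.

The event $\{\sup_{t\le1}|X_t|\le\frac12\}$ has positive probability, because $X$ is a time-changed Brownian motion with $\langle X\rangle_1\le4$. We work on this event, with
\[
\alpha_n:=\inf\{t\ge0:t-T_n(X_t)\ge5u_n\}\wedge1 .
\]
For large $n$, continuity gives $\alpha_n-T_n(X_{\alpha_n})=5u_n$ and $\alpha_n+u_n<1$. Let $t\in[\alpha_n,\alpha_n+u_n]$ and $z\in[X_t,X_t+\lambda_n]$. For all large $n$, L\'evy's modulus of continuity gives $|z-X_{\alpha_n}|\le d_n$, and therefore
\[
|t-T_n(z)-5u_n|\le u_n+s_nd_n\le2u_n .
\]
So \eqref{cosine} holds. Moreover, $t-T_n(X_t)\le7u_n$ for all $t\le\alpha_n+u_n$. At these times $t<T_{n+1}(X_t)$, so $\alpha_{n+1}\ge\alpha_n+u_n$. Lemma~\ref{lem} proves (i) and (ii).

\medskip\noindent{\bf Step 3/3:} For (iii), define
\[
\phi(z):=\big(\tfrac14-\operatorname{dist}(z,\mathbb Z)\big)^+,\qquad\sigma_n(x):=m_n\lambda_n\phi(x/\lambda_n),\qquad\alpha_n:=\sum_{k<n}u_k .
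\]
Here $m_n$ is a constant multiple of $N_n$, so \eqref{pieces} holds. By \eqref{Nn} and \eqref{member}, $|\delta_h\sigma|\le Ch\log(1/h)$ for small $h$. In particular, $\sigma$ is $\frac12$-H\"older, and it is admissible by Yamada and Watanabe (1971).

By \eqref{Nn}, there is an absolute integer constant $L$ with $\sum_{k<n-L}m_k\le\frac14m_n$. Let $F_n$ be the set of $x$ satisfying the following conditions:
\begin{itemize}
\item the fractional part of $x/\lambda_n$ lies in $[\frac34,\frac78)$;
\item for $n-L\le k\le n+2$ with $k\ne n$, the fractional part of $x/\lambda_k$ lies in $[\frac14,\frac12)$.
\end{itemize}
For large $n$, these conditions prescribe disjoint groups of binary digits. Thus $F_n$ has period $P_n=\lambda_{n-L}$ and density $\theta:=2^{-2L-7}$, and \eqref{params} holds.

Let $x\in F_n$ and $\lambda_{n+1}^3\le h\le\lambda_n^2$. Then $\delta_h\sigma_n(x)=m_nh$. For the other $k\in[n-L,n+2]$, we have $\sigma_k(x)=0$, so $\delta_h\sigma_k(x)\ge0$. The terms with $k<n-L$ contribute at least $-\frac14m_nh$. The terms with $k\ge n+3$ contribute at most $Cm_n\lambda_{n+1}^4\le\frac14m_nh$ in absolute value, for large $n$. This gives \eqref{slope}, and Lemma~\ref{lem} proves (iii).
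\end{proof}

For example, take $p=2$, $q=\infty$ and $\omega(h)^2=h^2\log\frac1h\log\log\frac1h$. Every time-homogeneous member of $\sN^\omega_{2,\infty}$ satisfies strict comparison, yet the class contains a time-dependent counterexample.

\section{Insufficiency of $L^2_tW^{1,p}_x$ for $p<\infty$}\label{sec:q2}

\subsection{A counterexample}

The restriction $q>2$ in Theorem~\ref{thm:main}(i) is necessary even for $\omega(h)=h$. In the next example, the oscillations that bring two solutions together also drive them into a set of very small measure. We can then remove the oscillations outside that set.

\begin{theorem}\label{thm:q2}
There is a counterexample such that $\partial_x\sigma\in L^2_tL^p_x$ for all $p<\infty$, and $\partial_x\sigma\in L^q_tL^\infty_x$ for all $q<2$.
\end{theorem}

\begin{proof}
For $n\ge256$, define
\[
\ell_n:=2^{-n^2},\quad\varepsilon_n:=n^{-1/8},\quad u_n:=n^3\ell_n^2,\quad t_n:=1-\sum_{k\ge n}(k^3+2)\ell_k^2,\quad\alpha_n:=t_n+\ell_n^2 .
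\]
All sums below start at index $256$. Let $\chi_n:\R\to[0,1]$ be continuous, equal to $1$ on $[\alpha_n,\alpha_n+u_n]$, and zero outside $(t_n,t_{n+1})$. Let $X^0$ be the solution started at $0$ for the admissible coefficient
\[
\sigma^0(t,x):=1+\sum_n\varepsilon_n\chi_n(t)\cos(x/\ell_n).
\]

\noindent{\bf Step 1/3:} We show that each oscillation biases the position of $X^0$. For $k=1,2$ and $0\le s\le L:=n^3+2$, let
\[
y_k(s):=\E\big[\cos\big(kX^0_{t_n+s\ell_n^2}/\ell_n\big)\,\big|\,\sF_{t_n}\big],\qquad\chi(s):=\chi_n(t_n+s\ell_n^2).
\]
It\^o's formula gives, with absolute constants in the error terms,
\[
y_2'=-2y_2+O(\varepsilon_n),\qquad y_1'=-\tfrac12y_1-\tfrac12\varepsilon_n\chi\,(1+y_2)+O(\varepsilon_n^2).
\]
Hence $y_2(s)=O(e^{-2s}+\varepsilon_n)$. Since $\chi=1$ on $[1,L-1]$, for large $n$ we get
\begin{equation}\label{bias}
y_1(L)\le-e^{-1/2}\varepsilon_n+O(\varepsilon_n^2+e^{-L/2})\le-\tfrac12\varepsilon_n .
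\end{equation}

\noindent{\bf Step 2/3:} Put $\xi_k:=\cos(X^0_{t_{k+1}}/\ell_k)$ and $\Phi_n(x):=\sum_{k<n}\cos(x/\ell_k)$. The martingale $\sum_{k<n}(\xi_k-\E[\xi_k|\sF_{t_k}])$ has bounded increments, so it is almost surely $o(n^{3/4})$. By \eqref{bias}, $\sum_{k<n}\xi_k\le-\frac12n^{7/8}$ for all large $n$. For $t\in[t_n,1]$ and $z\in[X^0_t,X^0_t+\ell_n]$,
\[
\Big|\Phi_n(z)-\sum_{k<n}\xi_k\Big|\le1+\sum_k\frac1{\ell_k}\sup_{t_{k+1}\le s\le1}|X^0_s-X^0_{t_{k+1}}| .
\]
By Doob's inequality, the last series has expectation at most $C\sum_kk^{3/2}\ell_{k+1}/\ell_k<\infty$. Also, $\P(\sup_{t\le1}|X^0_t|\le\frac12)>0$. We can therefore find a deterministic $n_1$ and an event $\sE$ of positive probability on which $\sup_{t\le1}|X_t^0|\le\frac12$ and
\begin{equation}\label{focus}
\Phi_n(z)\le-n^{3/4}-1,\qquad n\ge n_1,\quad t\in[t_n,1],\quad z\in[X^0_t,X^0_t+\ell_n].
\end{equation}

\noindent{\bf Step 3/3:} Let $\psi$ be the cutoff from Section~\ref{sec:mod}. Set $\psi_n:=\psi$ for $n<n_1$, and $\psi_n:=\psi\min\{1,(-\Phi_n-n^{3/4})^+\}$ for $n\ge n_1$. Define the admissible coefficient
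\[
\sigma(t,x):=1+\sum_n\varepsilon_n\chi_n(t)\psi_n(x)\cos(x/\ell_n).
\]
The process $X^0$ solves the equation for $\sigma$ up to the first time at which $\sigma(t,X_t^0)\ne\sigma^0(t,X_t^0)$. By \eqref{focus} and local pathwise uniqueness, the solution $X$ for $\sigma$ started at $0$ coincides with $X^0$ on $\sE$. On $\sE$, \eqref{cosine} holds with $m_n:=\varepsilon_n/\ell_n$. Since $m_n^2u_n=n^{11/4}$ and $\ell_n/\sqrt{u_n}=n^{-3/2}$, \eqref{params} holds for large $n$. By Lemma~\ref{lem}, $\sigma$ is a counterexample.

It remains to bound the gradient. For $n\ge n_1$ and $t\in[t_n,t_{n+1}]$,
\[
|\partial_x\sigma(t,\cdot)|\le C\ell_n^{-1}\one_{K_n},\qquad K_n:=\{x\in[-2,2]:\Phi_n(x)\le-n^{3/4}\}.
\]
For a lacunary trigonometric sum and $m<\infty$, the $L^m$ norm over a period is at most $C_m$ times the $L^2$ norm (Zygmund, 1959, Theorem~V.8.20). Thus $\|\Phi_n\|_{L^m(-\pi,\pi)}\le C_m\sqrt n$, and $|K_n|\le C_mn^{-m/4}$ for every $m$. For $p<\infty$ and $q<2$, we conclude that
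\[
\|\partial_x\sigma\|_{p,2}^2\le C+C\sum_{n\ge n_1}n^3|K_n|^{2/p}<\infty,\qquad
\|\partial_x\sigma\|_{\infty,q}^q\le C\sum_nn^3\ell_n^{2-q}<\infty .\qedhere
\]
\end{proof}

\subsection{Consequences for Sobolev and logarithmic classes}

\begin{corollary}\label{cor}
Let $p,q\in[1,\infty]$ and $\omega(h)=h(\log\frac1h)^\beta(\log\log\frac1h)^\gamma$, where either $\beta>0$, or $\beta=0$ and $\gamma\ge0$. Strict comparison holds for every $\sigma\in\sN^\omega_{p,q}$ if and only if one of the following holds:
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item $p\ge2$, $q>2$, and either $\beta<\frac12$, or $\beta=\frac12$ and $2\gamma\le1-\frac1q-\frac1{p\wedge q}$;
\item $p=\infty$, $q=2$, and either $\beta<\frac12$, or $\beta=\frac12$ and $\gamma<0$.
\end{enumerate}
Under Assumption~\ref{ass}, the local condition $\partial_x\sigma\in L^q_tL^p_x$ guarantees strict comparison if and only if $p\ge2$ and $q>2$, or $(p,q)=(\infty,2)$.
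\end{corollary}

\begin{proof}
Here $\kappa(h)=(\log\frac1h)^{1-2\beta}(\log\log\frac1h)^{-2\gamma}$. For the listed pairs $(p,q)$, the conditions on $(\beta,\gamma)$ are exactly \eqref{test}. Theorem~\ref{thm:main} applies when they hold, and Theorem~\ref{thm:mod} applies when they fail.

Under Assumption~\ref{ass}, a coefficient with $\partial_x\sigma\in L^q_tL^p_x$ belongs to $\sN^\omega_{p,q}$ for every modulus. It therefore remains to find such a coefficient without strict comparison for each of the other pairs. For $q<2$, and for $q=2$ with $p<\infty$, use Theorem~\ref{thm:q2}. For $p<2$, use Theorem~3.1 of Larsen (2026), which states that strict comparison fails for $1+(|x|\wedge2)^\alpha$ when $0<\alpha<\frac12$. The derivative of this function lies in $L^p$ when $\alpha>1-\frac1p$.
\end{proof}

\appendix
\section{The criterion in Larsen (2026)}\label{app}

Larsen's Theorem~2.6 assumes that $\sigma=\sigma(x)$ is positive, continuous, and locally Lipschitz away from zero. It also assumes that, for small $|M|$ and small $D>0$,
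\begin{equation}\label{larsen}
\Delta^2\le D\,Q\Big(\frac MD\Big)\Big(\Sigma-\frac MD\Delta\Big)^2 .
\end{equation}
Here $\Delta:=\sigma(M+\frac D2)-\sigma(M-\frac D2)$, and $\Sigma$ is the average of these two values of $\sigma$. The function $Q\ge0$ has integral at most $C_Q\log(1+z)$ over each of $[0,z]$ and $[-z,0]$.

The integral bounds imply $\liminf|z|Q(z)\le C_Q$, both as $z\to\infty$ and as $z\to-\infty$. Fix a small $M\ne0$ at which $\sigma$ is differentiable. Multiply \eqref{larsen} by $|M|/D^2$, and let $D\downarrow0$ along a sequence for which $z=M/D$ realizes the lower limit. This gives
\[
|M|\,\sigma'(M)^2\le C_Q\big(\sigma(M)-M\sigma'(M)\big)^2 .
\]
When $4C_Q|M|\le1$, taking square roots and rearranging yields
\[
|\sigma'(M)|\le2\sqrt{C_Q}\,\sigma(M)\,|M|^{-1/2}.
\]
Hence $\sigma$ satisfies \eqref{cuspbound} locally with $\gamma=0$. It follows that $\sigma\in\sN^\omega_{2,\infty}$ for $\omega(h)=h\sqrt{\log(1/h)}$, that is, with $\kappa\equiv1$. The same argument covers Larsen's Corollary~2.8, where each compact subinterval contains only finitely many cusps.

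\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Champagnat, N. and Jabin, P.-E. (2018). Strong solutions to stochastic differential equations with rough coefficients. \emph{Ann. Probab.} 46. arXiv:1303.2611.

Crippa, G. and De Lellis, C. (2008). Estimates and regularity results for the DiPerna--Lions flow. \emph{J. Reine Angew. Math.} 616.

De Philippis, G. and Franchi, L. (2026). Osgood meets Ambrosio--DiPerna--Lions. arXiv:2607.28118.

Fabes, E. B. and Kenig, C. E. (1981). Examples of singular parabolic measures and singular transition probability densities. \emph{Duke Math. J.} 48.

Larsen, K. (2026). Strict SDE comparison for cusp coefficients and counterexamples. arXiv:2609.19389.

Li, H. and Luo, D. (2015). A unified treatment for ODEs under Osgood and Sobolev type conditions. \emph{Bull. Sci. Math.} 139.

Luo, D. and Zhao, G. (2026). Strong solvability and its failure for critical SDEs. arXiv:2610.41128.

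Ouknine, Y. and Rutkowski, M. (1990). Strong comparison of solutions of one-dimensional stochastic differential equations. \emph{Stochastic Process. Appl.} 36.

Stroock, D. W. and Varadhan, S. R. S. (1979). \emph{Multidimensional Diffusion Processes}. Springer.

Xia, P., Xie, L., Zhang, X. and Zhao, G. (2020). $L^q(L^p)$-theory of stochastic differential equations. \emph{Stochastic Process. Appl.} 130.

Yamada, T. (1986). On the non-confluent property of solutions of one-dimensional stochastic differential equations. \emph{Stochastics} 17.

Yamada, T. and Ogura, Y. (1981). On the strong comparison theorems for solutions of stochastic differential equations. \emph{Z. Wahrsch. Verw. Gebiete} 56.

Yamada, T. and Watanabe, S. (1971). On the uniqueness of solutions of stochastic differential equations. \emph{J. Math. Kyoto Univ.} 11.

Zhang, X. (2011). Stochastic homeomorphism flows of SDEs with singular drifts and Sobolev diffusion coefficients. \emph{Electron. J. Probab.} 16.

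Zygmund, A. (1959). \emph{Trigonometric Series}, 2nd ed. Cambridge University Press.

\endgroup
\end{document}
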